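# Geodesic orbit Finsler spheres via the Hopf fibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ming Xu classified the geodesic orbit Finsler spheres and proved that those of constant flag curvature are Randers. We give short proofs of both theorems that treat all transitive groups at once. They rest on the fact that a great circle meets the Hopf fibres at a constant angle. In a separate final section we extend the method to the case Xu left open, and show that every homogeneous Finsler sphere of flag curvature 1 is Randers.

## 1. Introduction

Throughout, $F$ is a homogeneous Finsler metric on $S^n$, $n\ge2$. It is smooth off the zero section and strongly convex, but not necessarily reversible. We write $K$ for its flag curvature and $G$ for the identity component of its isometry group, a compact Lie group [DH].

The metric is *geodesic orbit* (g.o.) if every geodesic is an orbit of a one-parameter subgroup of $G$. It is *Randers* if it is the sum of a Riemannian norm and a 1-form. Equivalently, its unit balls are ellipsoids, not necessarily centred at $0$.

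The two main theorems of [X1] are the following. The first extends Nikonorov's Riemannian classification [N].

**Theorem A (Xu).** *$F$ is g.o. if and only if $G$ is not isomorphic to $Sp(m)$ for any $m\ge1$.*

**Theorem B (Xu).** *If $K\equiv1$, then $F$ is g.o. if and only if it is Randers.*

### Previous proofs

Theorem A is proved in [X1] case by case. Two families are handled by the theory of weakly symmetric Finsler spaces. Two others need a calculation in a Lie algebra basis, using the fundamental tensor and L. Huang's spray vector field.

The main direction of Theorem B is "g.o. implies Randers". In [X1], the metric is deformed by Killing navigation until its geodesics close up at length $2\pi$. This uses two theorems of Huang and Mo and a length estimate for closed geodesics. The deformed metric is shown to be reversible, and the rigidity theorem of Kim and Min [KM] is applied. A computational proof by Huang is also reported in [X1].

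The simplest earlier proof I know is Xu's second one [X2]. It replaces the reversibility argument and [KM] by a comparison with the round metric, using the theorem that the round metric is g.o. for every transitive group. It still needs the case division, weak symmetry and the navigation reduction.

### What is new

Sections 2–4 prove Theorems A and B without any of these tools.

- For Theorem A, the $G$-orbits in $T^*S^n$ are the level sets of at most three Poisson-commuting functions, unless $G=Sp(m)$.
- For Theorem B, the refocusing of geodesics forces one partial derivative of the dual norm to be an integer. That derivative is therefore constant, and integrating it gives the Randers formula.

Apart from textbook Hamiltonian mechanics and the Jacobi equation, we use only the classical description of transitive actions on spheres, which the earlier proofs also require. For the converse in Theorem B we quote [BRS], as Xu does.

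Section 5 is not needed for Theorems A and B. It settles the problem stated as open in [X2], and also gives a proof of that converse without [BRS].

**Theorem C.** *If $K\equiv1$, then $G\not\cong Sp(m)$. Hence every homogeneous Finsler sphere with $K\equiv1$ is both g.o. and Randers.*

## 2. Standard facts

### Transitive groups and Hopf fibrations

By the Montgomery–Samelson–Borel classification [B, 7.13], we may take $S^n$ to be the unit sphere in $\mathbb R^{n+1}$ and $G\subset SO(n+1)$ to be one of the groups in the table below. Only those in the last row are isomorphic to some $Sp(m)$.

Each group preserves the Hopf fibration of $S^n$ by $\mathbb K$-lines, for the algebra $\mathbb K$ listed. Let $L_x$ be the $\mathbb K$-line through $x$, so that the fibre through $x$ is $L_x\cap S^n$. The fibres are parallel, that is, at constant distance from one another [GWZ]. Thus
$$\operatorname{dist}(y,L_x)=\operatorname{dist}(x,L_y)\qquad(x,y\in S^n).\tag{1}$$
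For $\mathbb K\neq\mathbb O$, both sides are simply $(1-|\sum\bar x_jy_j|^2)^{1/2}$.

The tangent space at $x$ is the sum of the *vertical* space $V_x=L_x\cap x^\perp$ and the *horizontal* space $L_x^\perp$. The latter has dimension at least $2$ unless $G=Sp(1)$.

The table records the isotropy representations [Z1]. The group in the fourth column fixes $x$ and a given vertical vector, and is transitive on the unit sphere of $L_x^\perp$. The last column lists the imaginary units $q$ for which $x\mapsto xq$ is a $G$-invariant vector field.

| $G$ | $\mathbb K$ | action of $G_x$ on $V_x$ | horizontal group | $Q$ |
|---|---|---|---|---|
| $SO(n+1)$; $G_2$; $Spin(7)$ | $\mathbb R$ | $V_x=0$ | $SO(n)$; $SU(3)$; $G_2$ | $\emptyset$ |
| $U(m)$, $m\ge2$; $SU(m)$, $m\ge3$ | $\mathbb C$ | trivial | $U(m-1)$; $SU(m-1)$ | $\{i\}$ |
| $Sp(m)U(1)$, $m\ge2$ | $\mathbb H$ | rotations about $xi$ | $Sp(m-1)$ | $\{i\}$ |
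| $Sp(m)Sp(1)$, $m\ge2$ | $\mathbb H$ | $SO(3)$ | $Sp(m-1)$ | $\emptyset$ |
| $Spin(9)$ | $\mathbb O$ | $SO(7)$ | $Spin(6)=SU(4)$ | $\emptyset$ |
| $Sp(m)$, $m\ge1$ | $\mathbb H$ | trivial | $Sp(m-1)$ | $\{i,j,k\}$ |

Identify covectors with vectors by the round metric. Write a covector at $x$ as $p=v+w$, with $v$ vertical and $w$ horizontal. The table says:

**(O)** *The $G$-orbits in $T^*S^n$ are the common level sets of the functions*
$$r=|p|,\qquad u=|w|^2,\qquad b_q=\langle p,xq\rangle\quad(q\in Q).$$

### Hamiltonian flows

We work on $T^*S^n$ minus the zero section. Recall Noether's principle: the flow of $f$ preserves $g$ if and only if $\{f,g\}=0$. This condition is symmetric in $f$ and $g$, and it implies that their flows commute. For a vector field $Y$, the flow of $\langle p,Y(x)\rangle$ is the lift of the flow of $Y$.

As in the treatment of Katok's examples in [Z2], we use the dual norm
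$$H(x,p)=\max\{\langle p,y\rangle: F(x,y)\le1\}.$$
Let $\Phi_t$ be the flow of its Hamiltonian field $X_H$. This flow commutes with $G$ and with positive scalings of $p$, and its trajectories project to the unit speed geodesics. On $\{H=1\}$, the Legendre transform identifies it $G$-equivariantly with the geodesic flow.

We use the familiar Hamiltonian form of the g.o. condition (compare [T], [P]):

**(GO)** *$F$ is g.o. if and only if $\Phi_t$ preserves every $G$-orbit.*

Indeed, if a geodesic is an orbit of $\exp(tZ)$, then so is its velocity, and hence so is its covector. Conversely, if $X_H(\xi)$ is tangent to the orbit $G\xi$, then it equals $\frac{d}{dt}\big|_{0}\exp(tZ)\xi$ for some $Z\in\mathfrak g$. Since $X_H$ is $G$-invariant, $\Phi_t\xi=\exp(tZ)\xi$.

## 3. Proof of Theorem A

**Lemma.** *The functions $r$ and $u$ Poisson commute with each other and with every $b_q$.*

*Proof.* The map $x\mapsto xe^{tq}$ is a round isometry that preserves each Hopf fibre. So the flow of $b_q$ preserves $r$ and $u$.

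The flow of $r$ is the round geodesic flow $R_t(x,p)=(x_t,p_t)$, where $x_t=x\cos t+(p/r)\sin t$. Hence
$$\operatorname{dist}(x_t,L_x)=|\sin t|\,|w|/r.\tag{2}$$
Flowing backwards from $(x_t,p_t)$ gives $\operatorname{dist}(x,L_{x_t})=|\sin t|\,|w_t|/r$. By (1) and continuity, $|w_t|=|w|$ for all $t$. So $R_t$ preserves $u$. ∎

*Proof of Theorem A.* Suppose $G\ne Sp(m)$. Then $Q$ has at most one element, so all the functions in (O) commute with one another. The flow of each of them therefore preserves every $G$-orbit, and hence preserves $H$. By Noether's principle, $\Phi_t$ preserves each of these functions, and hence every $G$-orbit. So $F$ is g.o.

The converse is Xu's argument in Hamiltonian form. If $G=Sp(m)$ and $F$ is g.o., then $\Phi_t$ preserves $b_i$. By Noether's principle, the maps $x\mapsto xe^{ti}$ are isometries of $F$, so they lie in $Sp(m)$. But $x\mapsto xi$ is not $\mathbb H$-linear, a contradiction. ∎

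## 4. Proof of Theorem B

Let $K\equiv1$, and suppose that $F$ is g.o. By Section 3, $G\neq Sp(m)$, the flows $\Phi$ and $R$ commute, and both preserve every $G$-orbit.

**Step 1. At time $\pi$, every unit speed geodesic from $x$ lies in $L_x$.**

Since $K\equiv1$, the normal Jacobi fields vanishing at time $0$ have the form $\sin t\,E(t)$ with $E$ parallel [BCS]. So the map $y\mapsto\exp_x(\pi y)$ has zero differential on the connected set $\{F(x,\cdot)=1\}$. Its image is thus a single point $x^*$, as Shen observed [Sh].

The point $x^*$ is fixed by $G_x$, which fixes no nonzero vector of $L_x^\perp$. Hence $x^*\in L_x$.

**Step 2. An integrality condition.**

For fixed $x$ and $v$, the value $H(x,v+w)$ depends only on $|w|$. So on $\Omega=\{w\ne0\}$ there is a smooth $G$-invariant function $\lambda$ such that
$$\nabla_wH=\lambda\,\frac wr=\lambda\,\nabla_w r.\tag{3}$$
We claim that $\lambda$ takes integer values.

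Fix $\xi=(x,p)\in\Omega$ and put $c=\lambda(\xi)$. The curve
$$\eta(t)=R_{-ct}\Phi_t\xi$$
is a trajectory of the Hamiltonian $H-cr$. It stays in the orbit $G\xi$, where $\lambda=c$. By Hamilton's equations, its base point has velocity $\nabla_p(H-cr)$, and this is vertical by (3). So the base point of $\eta(t)$ stays in $L_x$.

Now apply (2) to $\Phi_\pi\xi=R_{c\pi}\eta(\pi)$, whose base point is $x^*$. This gives
$$0=\operatorname{dist}(x^*,L_x)=|\sin c\pi|\,|w|/r .$$
Hence $c\in\mathbb Z$. Since $\dim L_x^\perp\ge2$, the set $\Omega$ is connected, so $\lambda\equiv c$ is constant.

**Step 3. Integration.**

Fix $x$ and put $\ell(p)=H(x,p)-c|p|$. By (3) and continuity, $\ell(v+w)=\ell(v)$ for all $v$ and $w$. Thus $\ell(p)=\ell(p+w_0)$ for any horizontal $w_0\neq0$, which shows that $\ell$ is differentiable at $p=0$. A positively 1-homogeneous function that is differentiable at $0$ is linear. Therefore
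$$H(x,p)=c|p|+\langle p,W(x)\rangle$$
for some vector $W(x)$. Here $c>0$, because $2c|p|=H(x,p)+H(x,-p)$.

This is the support function of the Euclidean ball with centre $W(x)$ and radius $c$. That ball is therefore the unit ball of $F$ at $x$, so $F$ is Randers.

**The converse.**

The unit balls of a Randers metric are those of a unique Riemannian metric $h$, translated by a unique vector field $W$. By [BRS], $K\equiv1$ if and only if, for some constant $s$, we have $\mathcal L_Wh=-sh$ and $h$ has constant curvature $1+s^2/16$. On a closed manifold the divergence theorem gives $s=0$.

If $W=0$, then $G=SO(n+1)$. Otherwise $W$ generates a nontrivial central one-parameter subgroup of $G$. In both cases $G\not\cong Sp(m)$, so $F$ is g.o. by Theorem A. ∎

This completes the proofs of Xu's two theorems.

## 5. A further result: proof of Theorem C

Suppose that $K\equiv1$ and $G=Sp(m)$. The Lemma and (O) still show that the flows of $r$ and $u$ preserve every $G$-orbit. Hence $\{H,r\}=\{H,u\}=0$. Step 1 above also remains valid.

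Let $B\subset T_xS^n$ be the unit ball of $F$, and let $\mathcal M>0$ be the mean of its support function $H(x,\cdot)$ over $\{|p|=1\}$. Write $|\cdot|$ for Euclidean or round volume, and $\kappa_n$ for the volume of the Euclidean unit ball. Neither $|B|$ nor $\mathcal M$ depends on $x$. Urysohn's inequality [Sc, §7.2] states that
$$|B|\le\kappa_n\mathcal M^n,$$
with equality only for Euclidean balls. We shall prove
$$|B|\ge\kappa_n\qquad\text{and}\qquad\mathcal M\le1.\tag{4}$$
The idea of combining a volume estimate with the equality case of a convex-geometric inequality comes from the reversible theory; see [KM].

Granting (4), $B$ is a Euclidean ball of radius 1. So $H=r+\langle p,W\rangle$ for a $G$-invariant vector field $W$. Since $\{H,r\}=0$, the flow of $W$ preserves $F$, and it is then central in $G$. The centre of $Sp(m)$ is finite, so $W=0$. Then $F$ is round and $G=SO(n+1)$, a contradiction. It remains to prove (4).

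### 5.1 Polar coordinates

We recall why $\exp_x$ maps $\{F<\pi\}$ bijectively onto $S^n\setminus\{x^*\}$. By the Jacobi field formula, it is a local homeomorphism there.

Consider the map sending the initial velocity of a unit speed geodesic from $x$ to its velocity at time $\pi$. It is a continuous injection between two $(n-1)$-spheres, hence a homeomorphism. Using polar coordinates along the geodesics arriving at $x^*$, we see that $\exp_x$ induces a local homeomorphism
$$\{F\le\pi\}/\{F=\pi\}\longrightarrow S^n.$$
This is a covering of a simply connected space, so it is bijective.

### 5.2 The bound $|B|\ge\kappa_n$

Let $\Sigma=\{F=1\}\subset TS^n$, with geodesic flow $\varphi_t$. Let $g_y$ be the fundamental tensor, and let $\sigma(y)=(\det g_y)^{-1/2}$ be the round volume of a $g_y$-orthonormal frame.

In the coordinates $ty$, with $y\in\Sigma_x$, write Lebesgue measure on $T_xS^n$ as $t^{n-1}dt\,d\nu(y)$. Then $\nu(\Sigma_x)=n|B|$. The Legendre transform has Jacobian $\det g_y$, so the $\varphi_t$-invariant Liouville measure on $\Sigma$ is $d\mu=\sigma^{-2}d\nu\,dx$.

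By the Jacobi field formula, the round Jacobian of $\exp_x$ at $ty$ is
$$\Big(\frac{\sin t}{t}\Big)^{n-1}\frac{\sigma(\varphi_ty)}{\sigma(y)}.$$
Its integral over $\{F(x,\cdot)<\pi\}$ is $|S^n|$. Integrating also over $x$ and applying Cauchy–Schwarz, we get
$$|S^n|^2=\int_0^\pi\sin^{n-1}t\int_\Sigma(\sigma\circ\varphi_t)\,\sigma\,d\mu\,dt\le\int_0^\pi\sin^{n-1}t\,dt\int_\Sigma\sigma^2d\mu=\frac{|S^n|}{n\kappa_n}\cdot n|B|\,|S^n|.$$
Hence $|B|\ge\kappa_n$.

### 5.3 The bound $\mathcal M\le1$ for $m\ge2$

Define $\lambda$ by (3). For $\xi=(x,v+w)\in\Omega$, let $\gamma$ be the corresponding geodesic, and put
$$\theta_\xi(t)=\int_0^t\lambda(\Phi_\tau\xi)\,d\tau .$$
Since $R$ commutes with $\Phi$ and preserves $\lambda$, the curve $R_{-\theta_\xi(t)}\Phi_t\xi$ is an integral curve of $X_H-\lambda X_r$. As in Step 2, its base point stays in $L_x$, and
$$\operatorname{dist}(\gamma(t),L_x)=|\sin\theta_\xi(t)|\,|w|/r.$$
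So $\theta_\xi(\pi)=c\pi$ for an integer $c$. By connectedness of $\Omega$, this integer does not depend on $\xi$.

If $c>1$, then $\gamma(t_0)\in L_x$ for some $t_0\in(0,\pi)$. Take the element of $Sp(m)$ that equals $1$ on $L_x$ and $-1$ on $L_x^\perp$. It maps $\gamma$ to a different geodesic of length $t_0$ from $x$ to $\gamma(t_0)$, contradicting §5.1. Hence $c\le1$.

Let $\bar H$ and $\bar\lambda$ be the averages of $H$ and $\lambda$ under right multiplication by $Sp(1)$. They satisfy (3). They are also functions of $(r,u)$, by (O) for the group $Sp(m)Sp(1)$.

Both $\Phi_t$ and $Sp(1)$ preserve $r$, $u$ and the symplectic volume. So for every continuous function $f$ of $(r,u)$ with compact support in $\Omega$,
$$\int f\bar\lambda=\int f\lambda=\frac1\pi\int f(\xi)\,\theta_\xi(\pi)\,d\xi=c\int f .$$
Thus $\bar\lambda\equiv c$. The argument of Step 3 now shows that $\bar H-c|p|$ is linear in $p$. Since $H$ and $\bar H$ have the same mean over $\{r=1\}$, we get $\mathcal M=c\le1$.

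### 5.4 The equality $\mathcal M=1$ for $m=1$

Here $G$ acts on $S^3\subset\mathbb H$ by left multiplication, so $px^{-1}$ is conserved by Noether's principle. For $a$ in the unit sphere $S^2\subset\operatorname{Im}\mathbb H$, we can therefore write
$$\Phi_t(1,a)=(x,ax),\qquad x=x(t,a).$$
On $[0,\pi]\times S^2$, put
$$\vartheta=dx\,x^{-1}=\vartheta_1i+\vartheta_2j+\vartheta_3k .$$
Then $d\vartheta_1=2\vartheta_2\wedge\vartheta_3$, and cyclically.

The form $\alpha=\langle a,\vartheta\rangle$ is the pullback of the tautological form $\langle p,dx\rangle$. The tautological form vanishes on $T_1^*S^3$. Because $H$ is 1-homogeneous, it is preserved by $\Phi_t$ and takes the value $H$ on $X_H$. Hence
$$\alpha=H(1,a)\,dt,\qquad d\alpha\wedge\alpha=0.$$

Let $\omega$ be the area form of $S^2$, and put $\delta=\sum\varepsilon_{jkl}\,a_j\,da_k\wedge\vartheta_l$. To compute $d\delta$ at a point, rotate the basis of $\operatorname{Im}\mathbb H$ so that $a=(0,0,1)$ there. At that point,
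$$da_3=0,\quad\omega=da_1\wedge da_2,\quad\alpha=\vartheta_3,\quad d\alpha=da_1\wedge\vartheta_1+da_2\wedge\vartheta_2+2\vartheta_1\wedge\vartheta_2 .$$
Therefore
$$\begin{aligned}
d\delta&=2\,(da_1\wedge da_2+da_1\wedge\vartheta_1+da_2\wedge\vartheta_2)\wedge\vartheta_3\\
&=2\,(\omega+d\alpha-2\vartheta_1\wedge\vartheta_2)\wedge\alpha\\
&=2\,\omega\wedge\alpha-4\,\vartheta_1\wedge\vartheta_2\wedge\vartheta_3 .
\end{aligned}$$

The map $x$ is constant on each boundary sphere, so $\delta$ restricts to zero there. By §5.1, the integral of $\vartheta_1\wedge\vartheta_2\wedge\vartheta_3$ is $\pm|S^3|=\pm2\pi^2$. Stokes' theorem and $\mathcal M>0$ now give
$$2\cdot\pi\cdot4\pi\mathcal M=4\cdot2\pi^2,$$
so $\mathcal M=1$. This proves (4), and with it Theorem C. ∎

## References

[B] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[BCS] D. Bao, S.-S. Chern, Z. Shen, *An Introduction to Riemann–Finsler Geometry*, Springer, 2000.

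[BRS] D. Bao, C. Robles, Z. Shen, Zermelo navigation on Riemannian manifolds, *J. Differential Geom.* 66 (2004), 377–435. The result used is Theorem 3 of arXiv:math/0311233.

[DH] S. Deng, Z. Hou, The group of isometries of a Finsler space, *Pacific J. Math.* 207 (2002), 149–155.

[GWZ] H. Gluck, F. Warner, W. Ziller, The geometry of the Hopf fibrations, *Enseign. Math.* 32 (1986), 173–198.

[KM] C.-W. Kim, K. Min, Finsler metrics with positive constant flag curvature, *Arch. Math.* 92 (2009), 70–79.

[N] Yu. G. Nikonorov, Geodesic orbit Riemannian metrics on spheres, *Vladikavkaz. Mat. Zh.* 15 (2013), no. 3, 67–76.

[P] A. V. Podobryaev, Homogeneous geodesics in sub-Riemannian geometry, *ESAIM Control Optim. Calc. Var.* 29 (2023), 11.

[Sc] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[Sh] Z. Shen, Finsler manifolds of constant positive curvature, *Contemp. Math.* 196 (1996), 83–93.

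[T] G. Z. Tóth, On Lagrangian and Hamiltonian systems with homogeneous trajectories, arXiv:1003.1495.

[X1] M. Xu, Geodesic orbit spheres and constant curvature in Finsler geometry, *Differential Geom. Appl.* 61 (2018); arXiv:1804.10780.

[X2] M. Xu, Homogeneous Finsler sphere with constant flag curvature, arXiv:1906.02942.

[Z1] W. Ziller, Homogeneous Einstein metrics on spheres and projective spaces, *Math. Ann.* 259 (1982), 351–358.

[Z2] W. Ziller, Geometry of the Katok examples, *Ergodic Theory Dynam. Systems* 3 (1983), 135–157.
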